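# Particle paths in rapidly rotating fluids: the sharp convergence rate and confinement for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin proved that, for periodic $H^s$ data with $s>5/2$ and for short times, the particle paths of the rotating Euler equations converge along a subsequence to some columnar motion as $\Omega\to\infty$. At the same regularity we identify the limit and prove that the error is exactly of order $1/\Omega$. This holds on every torus, uniformly in the viscosity, and on every time interval on which the vorticity is bounded. For ideal fluids between walls we prove bounds that do not depend on time. In a layer of depth $H$, no particle moves vertically by more than $\rho H/2$, where $\rho$ is the maximal Rossby number, and the constant $1/2$ is optimal. In a uniformly convex container, particles stay within $O(\rho)$ of their geostrophic contours, and Greenspan's mean circulation is conserved up to a relative error $O(\rho)$.

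## 1. Introduction

Consider
$$\partial_tu+u\cdot\nabla u+2\Omega\,e_3\times u+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0,\qquad 0\le t\le T. \tag{1}$$
Let $\omega=\operatorname{curl}u$, let $X(a,t)$ be the flow of $u$, and let $A=X^{-1}$. Throughout, $M>0$ is an upper bound for $|\omega|$ on $[0,T]$, and
$$\rho=M/\Omega .$$
The subscript $\perp$ denotes the two horizontal components, and a bar denotes the average in $x_3$. In periodic directions both $u$ and $p$ are periodic, and flows are lifted to the covering space.

The torus $\mathbb T^3$ has arbitrary periods $L_1,L_2,H$. On it we take $u$ to have mean zero. This loses nothing. If $u$ has mean $m(t)$, then $u(x+\int_0^tm,t)-m(t)$ solves (1), and $|\int_0^t m-tm_3e_3|\le|m_\perp(0)|/\Omega$.

### Previous results

**Particle paths.** Constantin's main theorem [1, Theorem 6] concerns $\nu=0$ and $u_0\in H^s(\mathbb T^3)$, $s>5/2$. Suppose $|\nabla u|\le M_1$, $M_1T\le\log\frac54$ and $\Omega\ge4M_1$. Then
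$$|\partial_3(A-x)|\le14\rho,\qquad |\partial_3(X-a)|\le9\rho .$$
Moreover, along a subsequence $\Omega_j\to\infty$, the flows converge to a map $a+\lambda(a_\perp,t)$. The limit is not identified and no rate is given. Iyer [2] proved a viscous version of the gradient bound, for short times and regular data, using diffusive Lagrangian maps.

**Velocity fields.** Averaging theory shows that $\bar u$ converges to a two-dimensional solution [3, 4, 6]; see [7] for a review. Babin, Mahalov and Nicolaenko [5] describe the whole velocity, including the waves, with an $O(1/\Omega)$ remainder, for generic (non-resonant) periods and sufficiently smooth data. For the Euler equations these results rely on Sobolev bounds for the solution.

**Containers.** Greenspan [8] showed that the mean circulation around geostrophic contours is conserved by the linearized inviscid equations, and that inertial modes do not force the geostrophic flow at leading nonlinear order. Mechanisms acting at higher order and over longer times are studied, formally and numerically, in [9] and the references there.

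### New results

On $\mathbb T^3$, let $v(x_\perp,t)\in\mathbb R^3$ be the global $x_3$-independent solution of the non-rotating equations with viscosity $\nu$ and datum $\bar u_0$. Thus $v_\perp$ solves the two-dimensional Euler or Navier–Stokes equations, and $v_3$ is a passive scalar. Let $Z$ be the flow of $v$. When $\nu=0$,
$$Z(a,t)=\big(Z_\perp(a_\perp,t),\ a_3+t\,\bar u_{0,3}(a_\perp)\big).$$

**Theorem 1 (sharp rate).** *Let $s>5/2$, $0<\alpha<\min(1,s-5/2)$, $0\le\nu\le1$ and $\Omega>0$. Let $u\in C([0,T];H^s(\mathbb T^3))$ solve (1). Then*
$$\sup_{0\le t\le T}\Big(\|X-Z\|_{C^\alpha}+\|\partial_3X-e_3\|_{C^\alpha}+\|\bar u-v\|_{C^\alpha}\Big)\le\frac C\Omega ,$$
*where $C$ depends only on $s,\alpha,\|u_0\|_{H^s},M,T$ and the periods. Conversely, if $u_0\ne\bar u_0$ and $\Omega\ge1$, then*
$$\sup_{0\le t\le T}\|X-Z\|_{L^\infty}\ge \frac c\Omega,$$
*where $c>0$ depends only on the same quantities and on $\|u_0-\bar u_0\|_\infty$.*

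Local existence theory always provides $M$ and $T$ independent of $\Omega$ and $\nu$, so Theorem 1 applies unconditionally in the setting of [1]. It needs no smallness of $T$, no non-resonance condition and no extra derivatives.

In the next three theorems $\nu=0$, the solution is $C^1$ in $(x,t)$ up to the boundary, and $u$ is tangent to the walls. **The constants $C$ depend only on the domain.** In particular they do not depend on $T$.

**Theorem 2 (a layer).** *Let the domain be $\mathbb T^2\times(0,H)$.*

*(a) For all $a$ and $t$,*
$$|X_3(a,t)-a_3|\le\tfrac12\rho H .$$
*The constant $\frac12$ cannot be lowered.*

*(b) If $u_0\in C^2$ and $\bar u_{0,\perp}=0$, then $\|\bar u_\perp(t)\|_{L^2}\le C\rho\,(M+\|\nabla\omega_0\|_\infty)$ for all $t$.*

Next let $D=\{q<0\}\neq\emptyset$, where $q\in C^\infty(\mathbb R^3)$ has a bounded, uniformly positive definite Hessian. Balls and arbitrarily tilted ellipsoids are examples. For $x\in\bar D$, let $d_+(x)$ and $d_-(x)$ be the vertical distances to the ceiling and the floor, and put
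$$h=d_++d_-,\qquad\sigma=d_-/h,\qquad N=\nabla h\times\nabla\sigma .$$
The *geostrophic contours* are the closed curves $\{h=\ell,\ \sigma=\theta\}$, $0<\ell<h_{\max}$, oriented by $N$. The *mean circulation* is
$$\mathcal C(\ell,t)=\int_0^1\oint_{\{h=\ell,\,\sigma=\theta\}}u\cdot dx\;d\theta .$$

**Theorem 3 (a convex container).** *In $D$ the following hold.*

*(a) $|d_\pm(X(a,t))-d_\pm(a)|\le C\rho$ for all $a$ and $t$.*

*(b) $|\mathcal C(\ell,t)-\mathcal C(\ell,0)|\le C\rho M$ for all $\ell$ and $t$.*

*(c) Let $u^j$ be solutions on $[0,T]$ with the same datum $u_0$, with $\Omega_j\to\infty$ and $\sup_j\|\nabla u^j\|_\infty<\infty$. Let $\beta_0(h)N$ be the unique steady field of this form having the mean circulation of $u_0$. Then $X^j$ converges to the flow of this field, uniformly on $(D\cap\{h<h_{\max}\})\times[0,T]$.*

Finally, on the torus the Rossby number alone controls the convergence. Here $v_\perp$ is the Yudovich solution.

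**Theorem 4 (bounded vorticity only).** *On $\mathbb T^3$, if $\rho\le1$, then for all $a$ and $t$*
$$|X_3-Z_3|\le C\rho\,(1+Mt)^2,\qquad \operatorname{dist}_{\mathbb T^2}(X_\perp,Z_\perp)\le C\rho^{\exp(-CMt)} .$$

These are a priori estimates, like those of [1]. We do not claim that the vorticity stays bounded for all time. Section 7 shows that walls are necessary in Theorem 2(a), and corrects the statement about steady flows in [1].

The proof of Theorem 1 uses the idea of the generalized Lagrangian mean of Andrews and McIntyre [10], in a volume-preserving form (compare [11]). The other proofs rest on the classical theorems of Cauchy, Kelvin and Ertel, and on the Lagrangian form of Yudovich's stability argument [14].

## 2. Frozen vorticity

Put
$$\varepsilon=\frac1{2\Omega},\qquad b=e_3+\varepsilon\omega,\qquad\text{so that}\quad|b-e_3|\le\rho/2 .$$
The field $b$ is continuous and weakly divergence free. For a volume-preserving diffeomorphism $P$ with Jacobian matrix $\nabla P$, write $P^*B=(\nabla P)^{-1}(B\circ P)$. With $f=\nu\Delta u$, Cauchy's formula for the total vorticity is
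$$X^*b=b_0+\varepsilon\int_0^tX^*\operatorname{curl}f\,dt'. \tag{2}$$

When $\nu=0$, formula (2) has two classical consequences.

* Call a solution of $\gamma'(\tau)=b(\gamma(\tau),t)$ a *vortex line*. Such lines exist by Peano's theorem, and we never need uniqueness. The map $X(\cdot,t)$ sends vortex lines at time $0$ to vortex lines at time $t$, **preserving the parameter $\tau$**.
* Ertel's identity holds for every $C^1$ function $\psi$:
$$b\cdot\nabla(\psi\circ A)=(b_0\cdot\nabla\psi)\circ A. \tag{3}$$

For $\nu=0$, (2) also gives $|\partial_3(X-a)|\le\frac\rho2(1+|\nabla X|)$ and $|\partial_3(A-x)|\le\frac\rho2(1+|\nabla A|)$, with operator norms on matrices. So the constants $9$ and $14$ in [1, Theorem 6] can both be replaced by $9/8$.

## 3. Proof of Theorem 1

Constants have the dependence stated in the theorem. We write $\mathcal O(\delta)$ for a function whose spatial $C^\alpha$ norm is at most $C\delta$, uniformly on $[0,T]$. Let $\mathbb P$ be the projection onto mean-zero divergence-free fields, and let $\operatorname{curl}^{-1}=\operatorname{curl}(-\Delta)^{-1}$. By Schauder theory, $\mathbb P$ and $\operatorname{curl}^{-1}\partial_i$ are bounded on $C^\alpha$.

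We use the following estimate, which is [12, Theorem 3.38] in $B^\alpha_{\infty,\infty}=C^\alpha$, applied with time exponents $1$ and $\infty$ for the two source terms.

**Transport–diffusion estimate.** *Let $w$ be divergence free and Lipschitz in space, and let $0\le\nu\le1$. If*
$$\partial_ty+w\cdot\nabla y-\nu\Delta y=S-\nu\Delta E,\qquad y(0)=0,$$
*then for $t\le T$*
$$\|y(t)\|_{C^\alpha}\le C\Big(\int_0^t\|S\|_{C^\alpha}\,dt'+\sup_{[0,t]}\|E\|_{C^\alpha}\Big), \tag{4}$$
*where $C$ depends only on $\alpha$, $T$ and $\|\nabla w\|_\infty$.*

### Step 0. Uniform bounds

The Coriolis term drops out of Sobolev energy estimates, and viscosity has a good sign. Hence the Beale–Kato–Majda inequalities [12, 13]
$$\tfrac d{dt}\|u\|_{H^s}\le C\|\nabla u\|_\infty\|u\|_{H^s},\qquad\|\nabla u\|_\infty\le C(1+M)\log(e+\|u\|_{H^s})$$
give $\|u\|_{H^s}\le C$. For the Littlewood–Paley blocks, the standard commutator estimate [12, Lemma 2.100] gives
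$$\tfrac d{dt}\|\Delta_ju\|_2+c\nu4^j\|\Delta_ju\|_2\le\|[\Delta_j,u\cdot\nabla]u\|_2\le C2^{-js}.$$
Thus $\nu\int_0^T\|\Delta_ju\|_2\,dt\le C2^{-j(s+2)}$. Since $s+2>\frac32+3+\alpha$, Bernstein's inequality and summation in $j$ yield
$$\sup_t\|u\|_{C^{1,\alpha}}+\nu\int_0^T\|u\|_{C^{3,\alpha}}\,dt\le C. \tag{5}$$
In particular $\int_0^T\|f\|_{C^{1,\alpha}}\,dt\le C$.

The field $v$ also satisfies (5). Indeed, the vorticity of $v_\perp$ is bounded by $M$ by the maximum principle, so $\|v_\perp\|_{H^s}\le C$. Then $\frac d{dt}\|v_3\|_{H^s}\le C\|v_\perp\|_{H^s}\|v_3\|_{H^s}$ bounds $v_3$, and the dyadic argument applies to $v$.

Let $Y$ be the flow of $\bar u$. By (5), the gradients of $X,Y,Z$ and of their inverses are $\mathcal O(1)$. For uniformly Lipschitz maps $P,Q$, the formula $g(P)-g(Q)=\int_0^1\nabla g(Q+\theta(P-Q))\,d\theta\,(P-Q)$ gives
$$\|g\circ P-g\circ Q\|_{C^\alpha}\le C\|g\|_{C^{1,\alpha}}\|P-Q\|_{C^\alpha}. \tag{6}$$

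### Step 1. Particles follow $\bar u$

Multiplying (2) by $\nabla X$ gives
$$\partial_3X-e_3=\varepsilon\Big(\omega\circ X-\nabla X\Big[\omega_0+\int_0^tX^*\operatorname{curl}f\,dt'\Big]\Big)=\mathcal O(\varepsilon). \tag{7}$$
Hence $X(a+ze_3,t)=X(a,t)+ze_3+\mathcal O(\varepsilon)$, uniformly for $0\le z\le H$. Average the identity
$$X(a+ze_3,t)-ze_3=a+\int_0^tu(X(a+ze_3,t'),t')\,dt'$$
over $z$ and use (6). We obtain
$$X(a,t)=a+\int_0^t\bar u(X(a,t'),t')\,dt'+\mathcal O(\varepsilon).$$
By (6) and Gronwall's lemma, $X-Y=\mathcal O(\varepsilon)$.

Define the volume-preserving map $\Phi=X\circ Y^{-1}=\mathrm{id}+\xi$, with $\xi$ periodic. Since $Y$ commutes with vertical translations, $\partial_3\xi=(\partial_3X-e_3)\circ Y^{-1}$. Therefore
$$\xi=\mathcal O(\varepsilon),\qquad\partial_3\xi=\mathcal O(\varepsilon),\qquad\nabla\xi=\mathcal O(1),\qquad\xi|_{t=0}=0. \tag{8}$$
We will need no smallness of the horizontal derivatives of $\xi$. This is why $s>5/2$ suffices.

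### Step 2. An exact averaged equation

We have $X^*=Y^*\Phi^*$ and $Y^*e_3=e_3$, and $Y^*$ commutes with vertical averaging. Put
$$J=\Phi^*e_3,\qquad W=\varepsilon^{-1}\big(\overline{\Phi^*b}-e_3\big)=\overline{\Phi^*\omega}+\varepsilon^{-1}(\bar J-e_3).$$
Both fields are continuous, and weakly divergence free because $\Phi$ preserves volume. The vertical average of (2) is
$$Y^*W=\bar\omega_0+\int_0^tY^*\,\overline{\Phi^*\operatorname{curl}f}\,dt' .$$
Equivalently, in the sense of distributions,
$$\partial_tW+\operatorname{curl}(W\times\bar u)=\overline{\Phi^*\operatorname{curl}f},\qquad W(0)=\bar\omega_0. \tag{9}$$

### Step 3. $W$ is the curl of $\bar u+\mathcal O(\varepsilon)$

Let $\Phi_\theta=\mathrm{id}+\theta\xi$. For a periodic $C^{1,\alpha}$ field $g$, direct differentiation gives
$$\partial_\theta\big[(\nabla\Phi_\theta)^T(g\circ\Phi_\theta)\big]=\nabla\big(\xi\cdot (g\circ\Phi_\theta)\big)+(\nabla\Phi_\theta)^T\big[(\operatorname{curl}g)\circ\Phi_\theta\times\xi\big].$$
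Let $Lg$ be the integral of the last term over $0\le\theta\le1$. Since $\operatorname{curl}[(\nabla\Phi)^T(g\circ\Phi)]=\Phi^*\operatorname{curl}g$, we get from (8)
$$\Phi^*\operatorname{curl}g=\operatorname{curl}(g+Lg),\qquad\|Lg\|_{C^\alpha}\le C\varepsilon\|g\|_{C^{1,\alpha}}. \tag{10}$$

It remains to treat the singular term $\varepsilon^{-1}(\bar J-e_3)$. The relation $(I+\nabla\xi)J=e_3$ can be read in two ways:
$$J-e_3=-(\nabla\Phi)^{-1}\partial_3\xi,\qquad J-e_3=-\sum_{i=1}^3\partial_i(J_i\,\xi).$$
The first shows that $J_1,J_2=\mathcal O(\varepsilon)$. In the second, vertical averaging removes the term $i=3$. Thus
$$\bar J-e_3=-\partial_1\overline{J_1\xi}-\partial_2\overline{J_2\xi},\qquad\overline{J_1\xi},\ \overline{J_2\xi}=\mathcal O(\varepsilon^2). \tag{11}$$
This is the key cancellation. By (10) and (11), $W=\operatorname{curl}(\bar u+E)$, where
$$E=\mathbb P\,\overline{Lu}-\varepsilon^{-1}\sum_{i=1}^2\operatorname{curl}^{-1}\partial_i\overline{J_i\xi}=\mathcal O(\varepsilon),\qquad E(0)=0 .$$
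Apply $\operatorname{curl}^{-1}$ to (9) and use (10) with $g=f$. With $R=\overline{Lf}$,
$$\partial_t(\bar u+E)+\mathbb P\big(\operatorname{curl}(\bar u+E)\times\bar u\big)=\nu\Delta\bar u+\mathbb PR,\qquad\int_0^T\|R\|_{C^\alpha}\,dt\le C\varepsilon. \tag{12}$$

### Step 4. Comparison with $v$

Let $y=\bar u+E-v$. Subtracting $\partial_tv+\mathbb P(\operatorname{curl}v\times v)=\nu\Delta v$ from (12) gives
$$\partial_ty+\mathbb P\big(\operatorname{curl}y\times\bar u+\operatorname{curl}v\times(y-E)\big)=\nu\Delta(y-E)+\mathbb PR .$$
Now $\operatorname{curl}y\times\bar u=\bar u\cdot\nabla y+(\nabla\bar u)^Ty-\nabla(\bar u\cdot y)$, and $\mathbb P$ fixes $\bar u\cdot\nabla y-y\cdot\nabla\bar u$. Hence
$$\partial_ty+\bar u\cdot\nabla y-\nu\Delta y=S-\nu\Delta E,\qquad y(0)=0,$$
where
$$S=(I-\mathbb P)(y\cdot\nabla\bar u)-\mathbb P\big((\nabla\bar u)^Ty+\operatorname{curl}v\times(y-E)-R\big).$$
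By (5), $\|S\|_{C^\alpha}\le C(\|y\|_{C^\alpha}+\varepsilon+\|R\|_{C^\alpha})$. Estimate (4) and Gronwall's lemma give $y=\mathcal O(\varepsilon)$, so $\bar u-v=\mathcal O(\varepsilon)$.

By (6) and Gronwall's lemma again, $Y-Z=\mathcal O(\varepsilon)$. Together with Step 1 this proves the upper bound.

### Step 5. The lower bound

Let $\Omega\ge1$. Since $\nabla p=-(I-\mathbb P)(u\cdot\nabla u+2\Omega e_3\times u)$, we have $|\nabla p|\le C\Omega$. The inequality $\|u\|_{C^2}^2\le C\|u\|_{C^1}\|u\|_{C^3}$ and (5) give $\int_0^t\|f\|_\infty\,dt'\le C\sqrt t$. Integrating the particle acceleration,
$$|\partial_tX(a,t)-u_0(a)|\le C(\Omega t+\sqrt t).$$
The same bound holds for $\partial_tZ-\bar u_0$. At $t=\tau/\Omega$, with $\tau\le T$, it follows that
$$\|X-Z\|_\infty\ge\frac\tau\Omega\Big(\|u_0-\bar u_0\|_\infty-C(\tau+\sqrt\tau)\Big).$$
Choose $\tau$ small. ∎

## 4. Proof of Theorem 2

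**The bound in (a).** Put $r=\rho/2$. We may assume $r<1$ and $0<a_3<H$. Since $b_3\ge1-r$, a vortex line through $a$ at time $0$ reaches the floor at some parameter $-\tau_-$ and the ceiling at some parameter $\tau_+$.

The flow preserves each wall. So the image of this line is a vortex line through $X(a,t)$ that reaches the walls at the same parameters. Since $|b_3-1|\le r$, both $z=a_3$ and $z=X_3(a,t)$ satisfy
$$(1-r)\tau_-\le z\le(1+r)\tau_-,\qquad(1-r)\tau_+\le H-z\le(1+r)\tau_+ .$$
Two numbers $z,z'$ in an interval $[(1-r)\tau,(1+r)\tau]$ satisfy $|z-z'|\le r(z+z')$. Therefore
$$|X_3-a_3|\le r(X_3+a_3),\qquad|X_3-a_3|\le r(2H-X_3-a_3).$$
Adding these gives $|X_3-a_3|\le rH$.

**Optimality.** Fix $\Omega$. Let $F$ be smooth, odd and $2H$-periodic, with $|F'|\le1$. Take $n\in(2H/L_1)\mathbb N$, and put $k_\pm=(\pm n,0,1)$, $\kappa=\sqrt{1+n^2}$ and $\varpi=2\Omega/\kappa$. Define
$$V_\pm(t)=\frac{(\mp1,0,n)}{\kappa}\sin\varpi t\mp e_2\cos\varpi t,\qquad U=\frac12\sum_\pm V_\pm(t)F(k_\pm\cdot x).$$
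The unit vector $V_\pm$ is orthogonal to $k_\pm$, and
$$\dot V_\pm+2\Omega e_3\times V_\pm=(\varpi n/\kappa)\cos(\varpi t)\,k_\pm .$$
So $U$ solves the linearized equations, and $|\operatorname{curl}U|\le\kappa$. Also $U_\perp$ is even and $U_3$ is odd in $x_3$.

Let $u$ solve the rotating Euler equations, with vertical period $2H$ and datum $\delta U(0)$. For small $\delta$, the $H^5$ energy estimate shows that $u$ exists up to $T=\pi/\varpi$ and is $O(\delta)$ in $H^5$. The linear group is unitary on $H^4$, so Duhamel's formula gives $u=\delta U+O(\delta^2)$ in $H^4\subset C^2$. By uniqueness $u$ has the parity of $U$, so it restricts to a solution in the layer.

For $a=(0,0,H/2)$ and $M=\sup|\omega|$ we find
$$X_3(a,T)-a_3=\frac{\delta nF(H/2)}\Omega+O(\delta^2),\qquad\rho\le\frac{\delta\kappa}\Omega+O(\delta^2).$$
Letting $\delta\to0$ shows that any admissible constant is at least $nF(H/2)/(\kappa H)$. This tends to $\frac12$ as $n\to\infty$ and $F$ tends to the triangle wave of slope $\pm1$.

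**Part (b).** Let $g(a)=\int_0^{a_3}\omega_{0,3}(a_\perp,z)\,dz$. It vanishes on both walls, because $\bar\omega_{0,3}=0$. The function $G=A_3-x_3-\varepsilon\,g\circ A$ also vanishes there, and $|G|\le\rho H$ by (a). Identity (3) with $\psi=a_3-\varepsilon g$ reads
$$\varepsilon\omega_3+\operatorname{div}(Gb)=-\varepsilon^2(\omega_0\cdot\nabla g)\circ A .$$
Average in $x_3$ and divide by $\varepsilon$:
$$\bar\omega_3=-\operatorname{div}_\perp\overline{G\omega_\perp}-\varepsilon\,\overline{(\omega_0\cdot\nabla g)\circ A}.$$
Thus $\|\bar\omega_3\|_{H^{-1}}\le C\rho(M+\|\nabla\omega_0\|_\infty)$. The field $\bar u_\perp$ is divergence free with curl $\bar\omega_3$. Its mean only rotates in time, so it stays zero. The claim follows. ∎

## 5. Proof of Theorem 3

### Geometry

The functions $d_\pm$ are continuous on $\bar D$ and smooth where $h>0$. There, by the bounds on the Hessian of $q$,
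$$q(x+\tau e_3)=\kappa(x,\tau)\,(\tau-d_+)(\tau+d_-),\qquad c\le\kappa\le C. \tag{13}$$
So $|\partial_3q|$ is comparable to $h$ at the endpoints $x^\pm=x\pm d_\pm e_3$. Implicit differentiation gives $\nabla d_\pm=-(\nabla q/|\partial_3q|)(x^\pm)$. Hence
$$|\nabla h|\le C/h,\qquad|\nabla\sigma|\le C/h^2,\qquad\partial_3h=0,\qquad\partial_3\sigma=1/h. \tag{14}$$

For small $h$, the vectors $\nabla q(x^\pm)$ are bounded away from zero and differ by $O(h)$, so $|\nabla h|\ge c/h$. A second differentiation shows that $h(x_\perp)$ has negative definite Hessian. Its level curves are therefore convex, and its only critical point is a nondegenerate maximum.

It follows that the planar integral $\int_{\{h=\ell\}}|\nabla h|^{-1}$ is at most $C\ell$ for small $\ell$, and is bounded for the remaining $\ell$. By the coarea formula, for $\chi\ge0$,
$$\int_D\chi(h)\,dx\le C\int_0^{h_{\max}}\chi(\ell)\,\ell^2\,d\ell. \tag{15}$$

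### Part (a)

We may assume $\rho\le1$ and, by continuity, $a\in D$. A vortex line through $a$ at time $0$ reaches $\partial D$ at parameters $\pm\tau_\pm$, with $0<\tau_\pm\le2\operatorname{diam}D$. Its image under $X$ does the same.

So for both $x=a$ and $x=X(a,t)$, the point $x+\tau_+e_3$ lies within $\rho\tau_+/2$ of $\partial D$. Hence $|q(x+\tau_+e_3)|\le C\rho\tau_+$, and (13) gives $|\tau_+-d_+(x)|\le C\rho$. The same argument applies to $d_-$.

### Part (b)

Let $\phi$ be smooth and vanish near $0$. Then $\operatorname{curl}(\phi(h)\nabla\sigma)=\phi'(h)N$, and $\phi(h)\nabla\sigma$ is normal to $\partial D$. The coarea formula and integration by parts give
$$\int_0^{h_{\max}}\phi'(\ell)\,\mathcal C(\ell,t)\,d\ell=\int_D\phi'(h)\,u\cdot N\,dx=\int_D\phi(h)\,\omega\cdot\nabla\sigma\,dx. \tag{16}$$
By (14) and (15), the right side is at most $CM\|\phi\|_{L^1(0,h_{\max})}$ in absolute value. By duality,
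$$|\mathcal C|+|\partial_\ell\mathcal C|\le CM. \tag{17}$$

We may therefore assume that $\rho$ is small. By (a), choose $\delta=C\rho<h_{\max}/8$ with $|d_\pm\circ X-d_\pm|\le\delta/2$. Let $\phi$ vanish on $[0,4\delta]$, and set
$$I(t)=\int_D\phi(h)\,b\cdot\nabla\sigma\,dx=\int_D\frac{\phi(h)}h\,dx+\varepsilon\int\phi'(\ell)\,\mathcal C(\ell,t)\,d\ell .$$
Write $\hat h=h\circ X$ and $\hat\sigma=\sigma\circ X$. By (2), $I(t)=\int_D\phi(\hat h)\,b_0\cdot\nabla\hat\sigma\,da$. Thus $I(t)-I(0)=I_1+I_2$, where
$$I_1=\int_D\phi(\hat h)\,b_0\cdot\nabla(\hat\sigma-\sigma)\,da,\qquad I_2=\int_D\big(\phi(\hat h)-\phi(h)\big)\,b_0\cdot\nabla\sigma\,da .$$
We show that both terms are quadratic in $\rho$.

Where $\hat h\ge4\delta$, we have $h\ge3\delta$ and $|\hat\sigma-\sigma|\le\delta/(2\hat h)<1$. On $\partial D$ both $\sigma$ and $\hat\sigma$ take only the values $0$ and $1$. Hence $\phi(\hat h)(\hat\sigma-\sigma)$ vanishes on $\partial D$. Integrate by parts and use $b_0\cdot\nabla\hat h=\varepsilon(\omega\cdot\nabla h)\circ X$. By (14), (15) and conservation of volume,
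$$|I_1|\le C\rho\,\delta\int_D|\phi'(\hat h)|\,\hat h^{-2}\,da\le C\rho^2\|\phi'\|_{L^1}.$$

Conservation of volume also gives $\int_D\int_h^{\hat h}\phi'(\ell)\,\ell^{-1}d\ell\,da=0$. Therefore
$$I_2=\int_D\int_h^{\hat h}\phi'(\ell)\Big(\frac1h-\frac1\ell+\varepsilon\,\omega_0\cdot\nabla\sigma\Big)d\ell\,da .$$
On the support of the integrand, $\ell\ge4\delta$ and $|h-\ell|\le\delta$, so the bracket is $O(\rho/\ell^2)$. For fixed $\ell\ge4\delta$, the set $\{|h-\ell|\le\delta\}$ has volume at most $C\delta\ell^2$ by (15). Hence $|I_2|\le C\rho^2\|\phi'\|_{L^1}$.

Since $\rho^2/\varepsilon=2\rho M$, duality proves (b) for $\ell\ge4\delta$. The Lipschitz bound in (17) extends it to $\ell<4\delta$.

### Part (c)

On $D'=D\cap\{h<h_{\max}\}$, the field $N=h^{-1}\nabla d_+\times\nabla d_-$ is nonvanishing, divergence free and independent of $x_3$. Its orbits are the geostrophic contours, and their period $\Pi$ depends only on $h$.

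Choose a smooth angle $\vartheta(x_\perp)\in\mathbb R/\mathbb Z$ with $N\cdot\nabla\vartheta=1/\Pi(h)$. Then $(h,\sigma,\vartheta)$ are coordinates on $D'$, and $dx=\Pi(h)\,dh\,d\sigma\,d\vartheta$.

The maps $X^j$ and $A^j$ are uniformly Lipschitz. Any subsequence has a further subsequence along which $X^j\to X^\infty$ uniformly and $u^j\rightharpoonup u^\infty$ weak-$*$ in $L^\infty_tW^{1,\infty}_x$. By weak continuity of Jacobians, $\det\nabla X^\infty=1$.

By (a), $X^\infty$ has the form $(h,\sigma,\vartheta)\mapsto(h,\sigma,\vartheta+\Theta)$, with $\Theta$ real, locally Lipschitz and zero at $t=0$. The Jacobian condition gives $\partial_\vartheta\Theta=0$.

Dividing the vorticity equation by $\Omega_j$ shows that $\partial_3u^\infty=0$. The boundary condition then gives $u^\infty\cdot\nabla d_\pm=0$ throughout $D$. So $u^\infty=\beta N$ with $\beta$ independent of $x_3$. Incompressibility gives $\beta=\beta(h,t)$, and (b) with (16) gives $\beta=\beta_0(h)$.

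Let $\chi(h,\sigma)$ be continuous and compactly supported in $D'$. By (a), $\chi\circ A^j\to\chi$ uniformly, with supports eventually in a fixed compact subset of $D'$. Hence
$$\int_D\chi\,\Theta\,da=\lim_j\int_0^t\!\!\int_D(\chi\circ A^j)\,u^j\cdot\nabla\vartheta\,dx\,dt'=t\int_D\chi\,\frac{\beta_0(h)}{\Pi(h)}\,dx .$$
Thus $\Theta=t\beta_0/\Pi$, which says that $X^\infty$ is the flow of $\beta_0N$. The limit is unique, so the whole sequence converges. ∎

**Remark.** The bounds in parts (a) and (b) of Theorems 2 and 3 use the size of the vorticity only at the two times $0$ and $t$. It may be arbitrarily large in between.

## 6. Proof of Theorem 4

Rescale time so that $M=1$ and $\varepsilon=\rho/2$. Let $\mu(d)=d\log(e/d)$ for $d\le1$, and $\mu(d)=1$ for $d\ge1$. The Biot–Savart law gives $\|\Delta_ju\|_\infty\le C2^{-j}$. Summing over blocks, for $0\le\theta\le1$,
$$|u|\le C,\qquad|u(x)-u(y)|\le C\mu(|x-y|), \tag{18}$$
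$$|u((1-\theta)x+\theta y)-(1-\theta)u(x)-\theta u(y)|\le C|x-y|. \tag{19}$$
There is no logarithm in (19), because block $j$ contributes at most $C\min(2^{-j},2^j|x-y|^2)$. The field $v_\perp$ also satisfies (18).

### Step 1. An almost conserved circulation

Let $\gamma(\tau,t)$, $0\le\tau\le H$, be a vortex line carried by the flow, with $\gamma(0,t)=X(a,t)$. Close it on the torus by the straight segment from $\gamma(H,t)$ to $X(a,t)+He_3$, parametrized affinely by $H\le\tau\le2H$. The resulting curve is
$$\Lambda(\tau,t)=X(a,t)+\min(\tau,H)\,e_3+\eta(\tau,t),\qquad|\partial_\tau\eta|\le\varepsilon,\quad\eta|_{\tau=0,2H}=0 .$$
Let $w=u+\Omega e_3\times x$ and $\Gamma(t)=\int_\Lambda w\cdot dx$. The field $w$ is periodic in $x_3$, and
$$\operatorname{curl}w=\varepsilon^{-1}b,\qquad\partial_tw=\varepsilon^{-1}u\times b-\nabla(p+|u|^2/2).$$
Differentiating $\Gamma$ and integrating by parts in $\tau$,
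$$\dot\Gamma=\varepsilon^{-1}\int_0^{2H}\big((u-\partial_t\Lambda)\times b\big)\cdot\partial_\tau\Lambda\,d\tau .$$
The integrand vanishes on $\gamma$. The segment has length at most $\varepsilon H$ and its endpoints move with the fluid, so (19) gives $|u-\partial_t\Lambda|\le C\varepsilon$ on it. Therefore $|\dot\Gamma|\le C\varepsilon$.

### Step 2. Vertical motion

The rotation contributes $\Omega\int(e_3\times\eta)\cdot\partial_\tau\eta\,d\tau=O(\varepsilon)$ to $\Gamma$. The rest can be evaluated directly, or by Stokes' theorem on the ruled surface $X+\min(\tau,H)e_3+\theta\eta$, $0\le\theta\le1$, whose area is $O(\varepsilon)$. The two evaluations give
$$\Gamma=\int_0^Hu_3(\gamma,t)\,d\tau+O(\varepsilon)=H\bar u_3(X_\perp,t)+O(\varepsilon).$$
The centre $m(t)=H^{-1}\int_0^H(\gamma-\tau e_3)\,d\tau$ satisfies $|m-X|\le\varepsilon H$ and $\dot m=H^{-1}\int_0^Hu(\gamma,t)\,d\tau$. By Step 1, both $\dot m_3$ and $\bar u_3(X_\perp,t)$ equal $\bar u_{0,3}(a_\perp)+O(\varepsilon(1+t))$.

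Integration in time proves the first inequality of the theorem. It also gives
$$|x_3-A_3(x,t)-t\bar u_3(x_\perp,t)|\le C\varepsilon(1+t)^2. \tag{20}$$

### Step 3. Horizontal motion

Identity (3) with $\psi=a_3$ gives $\varepsilon(\omega_3-\omega_{0,3}\circ A)=\operatorname{div}((x_3-A_3)b)$. Average in $x_3$, and note that $\bar u_3\bar\omega_\perp=\frac12(\partial_2,-\partial_1)\bar u_3^2$ is divergence free. We obtain
$$\bar\omega_3=\overline{\omega_{0,3}\circ A}+\operatorname{div}_\perp F,\qquad F=\overline{(x_3-A_3-t\bar u_3)\,\omega_\perp}.$$
Fix $t_1\le T$ and put $\delta=\varepsilon(1+t_1)^2$. For $t\le t_1$ we have $|F|\le C\delta$ by (20), and $|\operatorname{div}_\perp F|\le2$.

Let $K$ be the Biot–Savart kernel of $\mathbb T^2$. It satisfies $|K(y)|\le C/|y|$ and $|\nabla K(y)|\le C/|y|^2$, where $|y|$ is the distance to the origin on the torus. Then
$$(\bar u_\perp-v_\perp)(y)=\frac1H\int_{\mathbb T^3}\big[K(y-X_\perp)-K(y-Z_\perp)\big]\omega_{0,3}\,da+(K*\operatorname{div}_\perp F)(y).$$
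The last term is at most $C\mu(\delta)$. For small $\delta$, cut off $K$ smoothly at radius $\delta$, use $|\operatorname{div}_\perp F|\le2$ inside, and integrate by parts outside. For other $\delta$, use $K\in L^1$.

Let $d(t)=\|X_\perp-Z_\perp\|_\infty$. Both $X_\perp$ and $Z_\perp$ push $H^{-1}da$ forward to Lebesgue measure on $\mathbb T^2$. For small $d$, the region $|y-Z_\perp|\le2d$ therefore contributes at most $Cd$ to the integral. Elsewhere the bracket is at most $Cd\,|y-Z_\perp|^{-2}$. So the integral is at most $C\mu(d)$, and for other $d$ this again follows from $K\in L^1$.

Together with (18), these bounds give $|\dot m_\perp-\partial_tZ_\perp|\le C\mu(d+\delta)$. Hence $\zeta=d+\delta$ satisfies
$$\zeta(t)\le C\delta+C\int_0^t\mu(\zeta)\,dt',\qquad t\le t_1 .$$
Comparison with $\dot z=C\mu(z)$, $z(0)=C\delta$, yields $\min(1,\zeta(t_1))\le e\,(C\delta)^{\exp(-Ct_1)}$. The factor $(1+t_1)^{2\exp(-Ct_1)}$ is bounded and $\mathbb T^2$ has finite diameter, so the second inequality follows. ∎

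## 7. An example and a correction

On the $2\pi$-periodic torus let
$$U=(-\sin x_1\cos x_3,\ \sqrt2\sin x_1\sin x_3,\ \cos x_1\sin x_3),\qquad c=\sqrt2\,\Omega>1 .$$
Then $\operatorname{curl}U=\sqrt2\,U$. The field $u=ce_3+U$ satisfies $\omega+2\Omega e_3=\sqrt2\,u$. It is therefore a steady solution of (1) with $\nu=0$, and $\rho=2/\Omega$. The $x_3$-axis is a vertical vortex line, on which particles obey
$$\dot x_3=c+\sin x_3 .$$

**Steady flows.** It is asserted in [1] that, in a steady flow, particles on a vertical vortex line keep their vertical separation exactly. The example shows that this fails at arbitrarily small Rossby number. The argument in [1] uses $\omega(X(a,t))=\omega(a)$, which does not follow from steadiness. The main theorem of [1] is unaffected.

Section 2 gives a correct replacement, valid for steady and unsteady ideal flows with $\rho<2$. Two particles at parameter distance $\tau$ on a vortex line have vertical separation in $[(1-\frac\rho2)\tau,(1+\frac\rho2)\tau]$ at all times. Their separation therefore never changes by more than the factor $(2+\rho)/(2-\rho)$.

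**The role of walls.** The field $U(x+cte_3)$ is a global mean-zero solution with $\bar u_0=0$, so $Z(a,t)=a$. Solutions of $\dot x_3=c+\sin x_3$ have mean speed $\sqrt{c^2-1}$. Hence, on the axis,
$$\lim_{t\to\infty}\frac{|X_3-a_3|}{t}=c-\sqrt{c^2-1}\ge\frac{\rho}{4\sqrt2}.$$
So Theorem 2(a) fails on the torus, and the factor $(1+Mt)^2$ in Theorem 4 cannot be replaced by a sublinear one. We do not know whether linear growth suffices.

## References

1. P. Constantin, *Transport in rotating fluids*, Discrete Contin. Dyn. Syst. 10 (2004), 165–176; arXiv:math/0207220.
2. G. Iyer, *Transport in viscous rotating fluids*, Commun. Math. Sci. 2 (2004), 673–684.
3. P. Embid, A. Majda, *Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity*, Comm. Partial Differential Equations 21 (1996), 619–658.
4. A. Babin, A. Mahalov, B. Nicolaenko, *Global splitting, integrability and regularity of 3D Euler and Navier–Stokes equations for uniformly rotating fluids*, Eur. J. Mech. B/Fluids 15 (1996), 291–300.
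5. A. Babin, A. Mahalov, B. Nicolaenko, *Regularity and integrability of 3D Euler and Navier–Stokes equations for rotating fluids*, Asymptot. Anal. 15 (1997), 103–150.
6. J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, *Mathematical Geophysics*, Oxford University Press, 2006.
7. Q. Chen, S. Chen, G. Eyink, D. Holm, *Resonant interactions in rotating homogeneous three-dimensional turbulence*, arXiv:nlin/0404055.
8. H. P. Greenspan, *The Theory of Rotating Fluids*, Cambridge University Press, 1968; and *On the non-linear interaction of inertial modes*, J. Fluid Mech. 36 (1969), 257–264.
9. T. Le Reun, B. Gallet, B. Favier, M. Le Bars, *Near-resonant instability of geostrophic modes: beyond Greenspan's theorem*, arXiv:2002.12425.
10. D. G. Andrews, M. E. McIntyre, *An exact theory of nonlinear waves on a Lagrangian-mean flow*, J. Fluid Mech. 89 (1978), 609–646.
11. A. M. Soward, P. H. Roberts, *The hybrid Euler–Lagrange procedure using an extension of Moffatt's method*, J. Fluid Mech. 661 (2010), 45–72.
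12. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
13. J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.
14. C. Marchioro, M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.
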